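\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qmu}{\ensuremath{\mathrm{Q}\mu}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}{\operatorname{val}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Exact Values of the Quantitative $\mu$-Calculus on Hybrid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
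We study the values of formulae of the quantitative $\mu$-calculus on
initialised linear hybrid systems. So far, these values could only be
approximated, in eightfold exponential time. We show that a value can be
compared exactly with any given rational number, and that this problem is
\textsc{Exptime}-complete. Approximation takes exponential time as well.
Nevertheless, the values themselves cannot be computed exactly. It is
undecidable whether a value equals $\sqrt2$, already for timed automata and a
fixed formula with one least fixed point and no universal modality. Finally, we
determine which numbers occur. Leaving aside Liouville numbers, the finite
values are precisely the reals that can be approximated to within $2^{-n}$ in
time $2^{O(n)}$. In particular, $\pi$ is the value of a formula on a timed
automaton.
\end{abstract}

\maketitle

\section{Introduction}

Quantitative specification formalisms assign a number, rather than a truth
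value, to each state of a system. They are of particular interest for systems
with continuous variables, where the natural questions are numerical: how large
a variable can become, how far apart a controller can keep two events, or by
what margin a deadline is met. A general formalism of this kind is the
quantitative $\mu$-calculus \Qmu. Starting from a calculus of de Alfaro, Faella
and Stoelinga \cite{dAFS}, Fischer, Gr\"adel and Kaiser \cite{FGK} gave it a
form in which the classical link between logic and games persists. On finite and
infinite systems alike, the value of a formula is the value of a quantitative
parity game. They proposed to investigate how much more of the qualitative
theory carries over, and to use the games for model checking algorithms.

A natural test for this programme is the class of initialised linear hybrid
systems, which includes timed automata and lies at the boundary of decidability
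for hybrid systems \cite{AD,HKPV}. Qualitative model checking for this class
rests on a finite partition of the state space into regions. Fischer and Kaiser
\cite{FK} used the games of \cite{FGK} to show that the value of a formula on
such a system can be approximated with arbitrary precision, in eightfold
exponential time. Their work leaves two questions, which to our knowledge have
remained open. Can the value be computed exactly? And what is the true complexity
of model checking? The difficulty is that a threshold for the value acts as a
parameter in the guards of the system. The regions change with the threshold,
and no fixed partition tells us even whether the value is positive.

In this paper, we answer both questions. We first show that one can decide
whether the value is below, equal to, or above a given rational number. This
problem is \textsc{Exptime}-complete, and approximation is possible in
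exponential time too (Theorem~\ref{thm:compare}). The proof replaces the model
checking game by a finite game in which the maximising player has to say where
she expects to have room for her moves.

One might now expect that the value is always rational and can be found by a
search. This is false. It is undecidable whether the value equals $\sqrt2$, and
whether two values are equal (Theorem~\ref{thm:undec}). Hence the values cannot
be computed in any notation in which equality is decidable. This holds already
for a simple optimisation problem on timed automata: reach a target while keeping
the least value of one clock at designated locations as large as possible.

The values are in fact about as varied as the approximation algorithm permits.
Among the reals that are not Liouville numbers, they are exactly those that can
be approximated to within $2^{-n}$ in time $2^{O(n)}$
(Theorem~\ref{thm:reals}). Thus every real algebraic number is a value, and so is
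$\pi$, although the systems contain only rational constants.

The closest earlier results concern robustness and parameters in timed automata.
For particular ways of perturbing delays, one can decide whether a controller
tolerates some positive perturbation, for reachability \cite{BMS} and for B\"uchi
objectives \cite{ORS}. Our comparison with a rational number is a question of the
same kind, for parity games that freely mix exact and perturbed constraints. For
timed automata whose parameters occur only in lower bounds, the \emph{integer}
parameter values that make a target reachable can be computed \cite{BL}, while
synthesis is infeasible when parameters occur in both lower and upper bounds
\cite{JLR}. As far as we know, the case of real lower bounds was open (see
\cite{Andre} for a survey). We settle it negatively, for a single parameter.

\section{Quantitative $\mu$-Calculus and Hybrid Systems}

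We work in the setting of \cite{FK}. We write $\{x\}$ for the fractional part of
a real $x$ and $\|x\|$ for its distance to the nearest integer. Intervals may be
open or closed at either end and have endpoints in $\Q\cup\{\pm\infty\}$. Numbers
in inputs are written in binary.

\begin{definition}
A \emph{linear hybrid system} $\calK$ has a finite set $V$ of locations, an
initial location $v_0$, variables $y_1,\dots,y_M$ with rates
$\delta_i:V\to\Q$, predicates $P_j:V\to\Q\cup\{\pm\infty\}$, and finitely many
transitions $(v,I,\bar C,R,v')$. Here $I\subseteq[0,\infty)$ and
$C_1,\dots,C_M$ are intervals, and $R\subseteq\{1,\dots,M\}$.

A \emph{state} is a pair $(v,\bar y)\in V\times\R^M$. The transition
$(v,I,\bar C,R,v')$ is allowed at this state if $y_i\in C_i$ for all $i$. With
any \emph{delay} $d\in I$, it leads to the successor $(v',\bar y')$, where
$y_i'=0$ for $i\in R$ and $y_i'=y_i+\delta_i(v)d$ otherwise.

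The system is \emph{initialised} if every transition resets all variables whose
rates at $v$ and $v'$ differ. It is a \emph{timed automaton} if all rates are
$1$, and then its variables are called \emph{clocks}.
\end{definition}

\begin{definition}
The formulae of \Qmu\ are given by
\[
\phi::=P_j\mid y_i\mid X\mid\neg\phi\mid\phi\land\phi\mid\phi\lor\phi\mid
\Diamond\phi\mid\Box\phi\mid\mu X.\phi\mid\nu X.\phi,
\]
where bound variables occur positively. A formula denotes a function from states
to $\R\cup\{\pm\infty\}$. Negation changes the sign, $\land$ and $\lor$ are
minimum and maximum, and $\Diamond$ and $\Box$ are supremum and infimum over all
successors. Fixed points are taken in the pointwise order. For closed $\phi$, we
write $\sem\phi^\calK$ for the value at $(v_0,\bar 0)$.
\end{definition}

Up to taking logarithms, this is the calculus of \cite{FGK} without discount
factors, with the variables of the system as additional predicates.

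\begin{definition}
A \emph{timed game} $\calG$ is a timed automaton with clocks $x_1,\dots,x_M$
whose locations are called positions. A position is either terminal, or it
belongs to Player~0 or Player~1 and has a priority. A terminal position carries
an outcome, which is $\pm\infty$ or a term $ax_i+b$ with $a,b\in\Q$.
\end{definition}

\noindent\textbf{Plays.} The owner of the current position chooses a successor
state. Player~0 (she) maximises the outcome and Player~1 (he) minimises it. A
player who cannot move gets the worst possible outcome. An infinite play has
outcome $\infty$ if the least priority that occurs infinitely often is even, and
$-\infty$ otherwise.

\begin{theorem}[\cite{FGK,FK}]\label{thm:games}
Timed games are determined: the supremum of the outcomes that Player~0 can
guarantee equals the infimum of the outcomes that Player~1 can guarantee. This
number is denoted $\val\calG$. For an initialised system $\calK$ and a formula
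$\phi$, one can construct in polynomial time a timed game with
$\val\calG=\sem\phi^\calK$.
\end{theorem}

This game is the usual model checking game. Its positions are pairs of a
subformula and a location. Player~0 moves at $\lor$ and $\Diamond$, Player~1
moves at $\land$ and $\Box$, and only modal moves take time. To obtain the form
above, note that in an initialised system $y_i=\delta_i(v)x_i$, where $x_i$ is
the time since the last reset of $y_i$.

We use two standard facts. A nondeterministic B\"uchi automaton with $k$ states
can be turned into a deterministic parity automaton with $k^{O(k)}$ states and
$O(k)$ priorities \cite{Pit}. A Streett game with $n$ positions and $s$ pairs can
be solved in time $(ns)^{O(s)}$, and the Streett player needs at most $s^{O(s)}$
memory states to win \cite{PP}.

\section{Comparing Values with Rational Numbers}

\begin{theorem}\label{thm:compare}
Given an initialised linear hybrid system $\calK$, a formula $\phi$ and
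$r\in\Q\cup\{\pm\infty\}$, one can decide in exponential time which of
$\sem\phi^\calK<r$, $\sem\phi^\calK=r$ and $\sem\phi^\calK>r$ holds. This problem
is \textsc{Exptime}-complete. A finite value can be approximated to within
$2^{-n}$ in time exponential in a polynomial of $|\calK|+|\phi|+n$, and in time
$2^{O(n)}$ if $\calK$ and $\phi$ are fixed.
\end{theorem}

For rational $r$, we have $\val\calG>r$ if, and only if, Player~0 can guarantee
$r+\varepsilon$ for some $\varepsilon>0$. The task is to decide this without
knowing $\varepsilon$.

\subsection{Order Games}\label{sec:order}

We first remove everything from the problem except the order of finitely many
points in the unit interval. An \emph{order type} is a total preorder.

\begin{definition}
An \emph{order game} $\calO$ has finitely many positions, with owners and
priorities as before, and $k\ge2$ registers with values in $[0,1]$. Two registers
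hold the constants $0$ and $1$, and the others are initially $0$. A move is a
tuple $(q,\tau,R,q')$, where $\tau$ is an order type of the registers and one
further number $p$, and $R$ is a set of non-constant registers.

At a position $q$, its owner chooses $p\in[0,1]$ and a move $(q,\tau,R,q')$ such
that $\tau$ is the actual order type. Then $p$ is stored in the registers in $R$,
and the play continues at $q'$. A terminal position names two registers $z,z'$
and has outcome $z'-z$. Infinite plays, and plays in which a player cannot move,
are treated as in timed games, with $1$ and $0$ in place of $\infty$ and
$-\infty$. The game is \emph{positive} if Player~0 can guarantee an outcome of at
least $\varepsilon$, for some $\varepsilon>0$.
\end{definition}

Fix a timed game $\calG$. After a change of the unit of time, all finite
endpoints of its intervals are integers. Let the integer $C\ge1$ bound their
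absolute values. At any point of a play, let $T$ be the elapsed time and $T_i$
the time of the last reset of $x_i$. As in the region construction \cite{AD}, put
\[
p_0=\{T\},\qquad p_i=\{T_i\},\qquad n_i=\lfloor T\rfloor-\lfloor T_i\rfloor,
\qquad\text{so that}\qquad x_i=n_i+p_0-p_i .
\]
A delay is described in the same way as $\ell+p-p_0$, where $p\in[0,1)$ is the
new fractional part of $T$ and $\ell\in\N$ is the increase of
$\lfloor T\rfloor$. Write $\bar n=\min(n,C+2)$ for $n\in\N$.

Differences of fractional parts lie in $(-1,1)$. Hence whether a transition can
be taken with a given delay depends only on the $\bar n_i$, on $\bar\ell$, and on
the order type of $0,1,p,p_0,\dots,p_M$. The move stores $p$ in $p_0$, and in
$p_i$ for every clock that is reset. The new $\bar n_i$ are determined by the old
ones, the reset set and $\bar\ell$.

\begin{lemma}\label{lem:toorder}
Let $r\in\Q$. Choose the unit of time and $C$ so that, in addition, $(r-b)/a$ is
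an integer of absolute value at most $C$ for every outcome $ax_i+b$ with
$a\ne0$. One can construct an order game with $M+3$ registers, the priorities of
$\calG$ and $|\calG|\cdot(C+3)^{O(M)}$ positions that is positive if, and only
if, $\val\calG>r$.
\end{lemma}

\begin{proof}
The positions are the tuples $(q,\bar n_1,\dots,\bar n_M)$, the registers are
$0,1,p_0,\dots,p_M$, and the moves are those just described. Every move of
$\calG$ yields a move of the order game, and conversely by taking
$\ell=\bar\ell$. So strategies can be transferred in both directions.

It remains to define the outcomes. A constant outcome of $\calG$ is replaced by
$1$ if it exceeds $r$, and by $0$ otherwise. For $a\neq0$ and $c=(r-b)/a$, we
have
\[
ax_i+b-r=|a|\,(m+u-u'),
\]
where $(m,u,u')=(n_i-c,p_0,p_i)$ if $a>0$, and $(m,u,u')=(c-n_i,p_i,p_0)$ if
$a<0$. The number $\bar n_i$ determines which of the following cases applies.
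\begin{itemize}
\item If $m\ge2$, then $m+u-u'>1$, and we assign the outcome $1$.
\item If $m\le-1$, then $m+u-u'<0$, and we assign the outcome $0$.
\item If $m=0$, we assign the outcome $u-u'$.
\item If $m=1$, we let Player~0 choose between the outcomes $u-0$ and $1-u'$.
The larger one lies between $\frac12(1+u-u')$ and $1+u-u'$.
\end{itemize}
Since $\calG$ has only finitely many terminal positions, a uniform positive
margin in either game gives a uniform positive margin in the other.
\end{proof}

\subsection{Marker Games}

To solve an order game, we let Player~0 subdivide the unit interval by
\emph{markers}. She is promised that distinct markers are far apart. In return,
she may not subdivide indefinitely. The resulting game is played on order types
only.

\begin{definition}
Let $\calO$ be an order game with $k$ registers. A position of its \emph{marker
game} consists of a position of $\calO$ and an order type of the registers
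together with at most $4k$ pairwise distinct markers. Two \emph{permanent}
markers are equal to $0$ and $1$, and all others lie between them. Initially
there are no others. The open intervals between consecutive markers are called
\emph{blocks}. A block is \emph{free} if it contains no register.
\end{definition}

\noindent\textbf{Rounds.} At a non-terminal position, Player~0 first deletes any
set of non-permanent markers. She then inserts new markers one after another,
each into a free block, keeping their number at most $4k$. The two ends of the
block into which a marker is inserted are its \emph{left parent} and its
\emph{right parent}. Finally, the owner of the position chooses the place of $p$
in the order of the registers and markers, and a move of $\calO$ that agrees with
it. The order type is updated accordingly.

\noindent\textbf{Chains.} A \emph{chain} is a sequence of markers in which each
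is the left parent of the next, or each is the right parent of the next. Markers
inserted at different times count as different.

\noindent\textbf{Winning.} A player who cannot move loses. Player~0 wins at a
terminal position with outcome $z'-z$ if there are markers $m,m'$ with
$z\le m<m'\le z'$. She wins an infinite play if it satisfies the parity condition
and contains no infinite chain.

\medskip
We store the markers under $4k$ reusable names. The existence of an infinite
chain is then recognised by a B\"uchi automaton $\mathcal B$ with $O(k)$ states,
as follows. It chooses a side and starts at the permanent marker on that side,
from which all non-permanent markers descend via parents on that side. It follows
its current marker and blocks if that marker is deleted. In any round it may move
on to a descendant on the chosen side, along a chain of markers inserted in that
round. These transitions are the accepting ones. Thus the marker game is a finite
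game with an $\omega$-regular winning condition.

\begin{proposition}\label{prop:marker}
An order game is positive if, and only if, Player~0 wins its marker game.
\end{proposition}

We prove the two directions in turn. The first adapts an idea of Exibard, Filiot
and Khalimov \cite{EFK} for one-sided register games over $(\N,\le)$: with finite
memory, absence of infinite chains implies a bound on chains, and then values can
be assigned by bisection. The second shows that markers also suffice against an
opponent who chooses real numbers himself.

\subsection*{The Strategy in the Order Game}

Suppose that Player~0 wins the marker game, and fix a winning strategy with
finite memory. Consider the product of $\mathcal B$ with the finite graph of the
plays consistent with this strategy. It has no reachable cycle through an
accepting transition, since repeating such a cycle would give a consistent play
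with an infinite chain. So the number of accepting transitions on any path is
bounded. At most $4k$ markers are inserted in one round. Hence there is a bound
$B$ on the length of all chains in consistent plays.

In $\calO$, Player~0 simulates a play of the marker game and gives each new
marker the midpoint of its block as its value. As the block is free, the actual
order type of the registers and markers remains that of the simulated play. At
her own positions she chooses a number $p$ in the place that her strategy
prescribes. At the positions of Player~1 she reads off the place of his number.

Let $L(m)$ be the number of steps from a marker $m\ne1$ to $0$ along left
parents. Let $R(m)$ be the number of steps from $m\ne0$ to $1$ along right
parents. We claim that any two markers $m<m'$ that are present at the same time
satisfy
\begin{equation}\label{eq:gap}
m'-m\ \ge\ 2^{-L(m)-R(m')}.
\end{equation}
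This holds initially. Suppose that $n=(u+v)/2$ is inserted between its parents
$u<v$. For present markers $m\le u$ and $m'\ge v$, we get
\begin{align*}
n-m&\ \ge\ \tfrac12(v-m)\ \ge\ 2^{-L(m)-R(v)-1}\ =\ 2^{-L(m)-R(n)},\\
m'-n&\ \ge\ \tfrac12(m'-u)\ \ge\ 2^{-L(u)-1-R(m')}\ =\ 2^{-L(n)-R(m')}.
\end{align*}
This proves \eqref{eq:gap}. Consequently, the outcome at a terminal position is
at least $2^{-2B}$. Player~0 is never stuck, and infinite plays satisfy the
parity condition. So $\calO$ is positive.

\subsection*{The Strategy in the Marker Game}

Now let $\sigma$ guarantee an outcome of at least $\varepsilon>0$ in $\calO$.
Choose an integer $N\ge3/\varepsilon$. We call the multiples of $1/N$ \emph{grid
points}, and the open intervals between consecutive grid points \emph{cells}. For
$z\in[0,1]$, let $z^-\le z\le z^+$ be the nearest grid points below and above, so
that $z^-=z^+=z$ if $z$ is a grid point.

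In the marker game, Player~0 simulates a play of $\calO$ consistent with
$\sigma$. She assigns a grid point to each marker, once and for all, in the round
in which it is inserted. After each round the two plays agree on the order type
of the registers and markers, and
\begin{equation}\label{eq:inv}
\text{for every register $z$, both $z^-$ and $z^+$ are markers.}
\end{equation}
She begins a round by deleting all markers that are not needed for
\eqref{eq:inv}. At most $2k$ remain. By \eqref{eq:inv}, a block that is not free
is a single cell. Therefore every block that contains a grid point is free.

If the position is hers, $\sigma$ provides a number $p$ and a move. She inserts
$p^-$ and $p^+$, unless they are markers already, and copies the move.

If the position belongs to Player~1, she inserts one marker into every block that
contains a grid point. There are now fewer than $4k$ markers. She postpones
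assigning values to the new markers until Player~1 has placed $p$. If he places
$p$ in a divided block $(u,v)$, strictly to the right of the new marker, she
assigns the value $v-1/N$ to this marker. Every other new marker receives the
value $u+1/N$, where $u$ is the left end of its block. With these values, $p$ is
placed either on a marker or in a block that is a single cell. She picks any real
number in this place and treats it as the move of Player~1 in $\calO$.

In both cases \eqref{eq:inv} is preserved. The values along a chain are strictly
monotone grid points, so no chain is infinite. Since $\sigma$ guarantees a
positive outcome, Player~0 is never stuck, and infinite plays satisfy the parity
condition. At a terminal position we have $z'-z\ge3/N$, and so the markers $z^+$
and $(z')^-$ satisfy $z\le z^+<(z')^-\le z'$. Hence she wins, which completes the
proof of Proposition~\ref{prop:marker}.\qed

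\begin{corollary}\label{cor:order}
Whether an order game with $s$ positions, $k$ registers and $d$ priorities is
positive can be decided in time $(s\,d\,k^k)^{O(k+d)}$.
\end{corollary}

\begin{proof}
The marker game has size polynomial in $s\,k^k$. Its product with a deterministic
parity automaton for the complement of $\mathcal B$ is a game whose winning
condition is a conjunction of two parity conditions. This is a Streett condition
with $O(k+d)$ pairs.
\end{proof}

\subsection{Infinite Values}

To compare a value with $\pm\infty$, we bound the finite values. The argument is
a variant of the alternating-colour technique of Kupferman, Piterman and Vardi
\cite{KPV}.

\begin{lemma}\label{lem:bound}
There is a polynomial $f$ such that $\val\calG<\infty$ implies
$\val\calG\le2^{f(|\calG|)}$ for every timed game $\calG$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:order} and define a finite game. Its
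positions record $q$, the $\bar n_i$, the order type of $0,1,p_0,\dots,p_M$, and
a number $\beta_i\in\{0,1,2\}$ for each clock, initially $0$. Its moves are the
moves of $\calG$, described by the transition, $\bar\ell$ and the order type. A
move of Player~0 with $\bar\ell=C+2$ is called \emph{long}. A move sets
$\beta_i=0$ for the clocks that it resets, and a long move sets $\beta_i=2$ for
all other clocks. After each move Player~1 may \emph{ring a bell}, which replaces
every $\beta_i$ by $\min(\beta_i+1,2)$.

Player~1 wins a finite play if Player~0 is stuck, if the outcome is $-\infty$, or
if the outcome is $ax_i+b$ with $a\le0$ or $\beta_i\le1$. He wins an infinite
play if the least recurring priority is odd and, provided that infinitely many
moves have $\bar\ell>0$, he rings infinitely often.

Suppose that Player~1 can guarantee an outcome of at most $t<\infty$ in $\calG$.
Choose an integer $N\ge C+2$ with $a(N-1)+b>t$ for all outcomes $ax_i+b$ with
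$a>0$. In the finite game he simulates his strategy, realising long moves with
$\ell=N$. He rings whenever $\lfloor T\rfloor$ has grown by at least $N$ since
the last ring or the start of the play. Then $\beta_i=2$ implies $n_i\ge N$, and
hence $x_i>N-1$. So he wins the finite game.

His winning condition is a Streett condition with polynomially many pairs, on an
arena of exponential size. Thus he has a winning strategy whose graph of
consistent plays has at most exponentially many vertices, say $S$. A segment of a
consistent play without a ring contains at most $S$ moves with $\bar\ell>0$.
Otherwise there would be a cycle with such a move and no ring, and repeating it
would defeat him.

Let him follow this strategy in $\calG$, realising his own moves with
$\ell=\bar\ell$. If $\beta_i\le1$, then since the last reset of $x_i$ there has
been at most one ring and no long move. So $x_i\le2S(C+2)+1$. This gives an
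exponential upper bound on all outcomes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

Let $\calG$ be the game from Theorem~\ref{thm:games} and let $r\in\Q$. The number
$C$ in Lemma~\ref{lem:toorder} has polynomially many bits. So the order game has
exponentially many positions, and polynomially many registers and priorities. By
Corollary~\ref{cor:order}, we can decide $\sem\phi^\calK>r$ in exponential time.
Applying this to $\neg\phi$ and $-r$ decides $\sem\phi^\calK<r$.

Lemma~\ref{lem:bound}, applied to $\phi$ and $\neg\phi$, reduces comparisons with
$\pm\infty$ to comparisons with integers of polynomial length. It also provides a
starting interval for approximation by bisection. If $\calK$ and $\phi$ are
fixed, bisection makes $O(n)$ comparisons. In each of them $C=O(2^n)$, and the
numbers of registers and priorities are constant. The total time is then
$2^{O(n)}$.

For hardness we use countdown games, which are \textsc{Exptime}-complete
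\cite{JLS}. Such a game is given by a graph with positive integer edge lengths, a
start vertex and a number $c$. At a vertex $v$, the first player chooses the
length $d$ of some outgoing edge, such that the total length stays at most $c$.
The second player then chooses an outgoing edge of that length. The first player
wins if the total length becomes exactly $c$.

Take a timed automaton with one clock $y$ that is never reset. From $v$ it has a
transition to $(v,d)$ with guard $y\le c-d$ and delay $d$, for each available
length $d$. From $(v,d)$ it moves with delay $0$ to the targets of the edges of
length $d$. In addition, every $v$ has a transition with guard $y=c$ to a location
without successors. The value of $\mu X.\Diamond\Box X$ is $\infty$ if the first
player wins, and $-\infty$ otherwise.\qed

\section{Undecidability of Exact Values}

In this section and the next, all predicates used in the constructions take only
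the values $\pm\infty$. We call a location with $Q=-\infty$ a \emph{checkpoint},
and a location with $P=\infty$ \emph{accepting}. Then the formula
\[
\psi_\mu=\mu X.\big((y\lor Q)\land(P\lor\Diamond X)\big)
\]
denotes the supremum, over all runs to an accepting location, of the least value
of $y$ at a checkpoint of the run. The formula $\psi_\nu$, with $\nu$ in place of
$\mu$, also admits infinite runs.

\begin{theorem}\label{thm:undec}
Let $\psi$ be $\psi_\mu$ or $\psi_\nu$. It is undecidable whether
$\sem\psi^\calK=\sqrt2$ for a given timed automaton $\calK$. It is also
undecidable whether $\psi$ has the same value on two given timed automata. Both
problems are $\Pi^0_1$-complete.
\end{theorem}

\subsection{Difference Programs}

We describe our automata in a small programming language.

\begin{definition}
A \emph{difference program} has finitely many registers with values in an
interval $[-H,H]$, where $H\ge1$ is an integer. The registers have rational
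initial values, and one of them is constantly $0$. There are finitely many
control states, each with one of the following instructions.
\begin{enumerate}
\item \emph{Choice.} A specified player picks the next state from a given set,
and loses if the set is empty.
\item \emph{Guess.} A specified player writes any value from $[-H,H]$ into a
given register.
\item \emph{Test.} A condition $u-v\ge c$ or $u-v\ge t+c$ is checked, where $u,v$
are distinct registers and $c\in\Q\cap[-H,H]$. If it fails, Player~0 loses.
\item \emph{Accept.} Player~0 wins.
\end{enumerate}
Guesses and tests have a unique next state. The \emph{parameter} $t\ge0$ is fixed
throughout a play. The \emph{$\nu$-value} of the program is the supremum of all
$t$ for which Player~0 has a winning strategy, when infinite plays count as won
by her. The \emph{$\mu$-value} is defined likewise, with infinite plays counted
as lost. The supremum of the empty set is $-\infty$. A program is
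\emph{solitaire} if Player~1 has no choices and no guesses.
\end{definition}

Lowering $t$ only makes tests easier to pass. Using spare registers, we can copy
a register, add a constant to it, or let Player~0 replace it by any value that
satisfies given tests. A disjunction of tests is a choice of Player~0.

\begin{lemma}\label{lem:program}
For every difference program one can construct a timed automaton on which
$\mu X.\chi$ and $\nu X.\chi$ evaluate to its $\mu$-value and its $\nu$-value,
where
\[
\chi=(y\lor Q)\land\big(P\lor(O\land\Diamond X)\lor(\neg O\land\Box X)\big).
\]
For solitaire programs, these formulae can be replaced by $\psi_\mu$ and
$\psi_\nu$.
\end{lemma}

\begin{proof}
The predicate $O$ is $\infty$ at the locations of Player~0 and $-\infty$ at those
of Player~1. An \emph{event} with a guard and a reset set is realised by two
transitions. The first has an arbitrary delay, no guard and no resets. The second
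has the guard, delay $0$ and the resets. Both source locations belong to the same
player, who is stuck after a wrong delay. Unless stated otherwise, this is
Player~0.

Number the registers $1,\dots,k$, and put $w=4H$ and $\Lambda=(k+1)w$. The clocks
are $x_0,x_1,\dots,x_k$ and $y$. Time is divided into periods of length $\Lambda$.
Each period consists of one event for each register $j=1,\dots,k$, in this order,
and a closing event with guard $x_0=\Lambda$ that resets $x_0$. The event of
register $j$ resets $x_j$. If it occurs at $x_0=jw+z_j$, then the register has
the value $z_j$. In the first period, guards on $x_0$ set the initial values.

Each later period executes one instruction. By default, the event of register $j$
has the guard $x_j=\Lambda$, which preserves $z_j$. To guess register $j$, we use
the guard $jw-H\le x_0\le jw+H$ instead, and give the event to the guessing
player. A choice is made in the closing event, by the choosing player. An accept
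instruction becomes an accepting location.

Consider a test on $z_u-z_v$ with constant $c$. Let $o\in(0,\Lambda)$ be
congruent to $(u-v)w$ modulo $\Lambda$. While the automaton waits for the event
of $u$, at time $x_0=uw+s$, we have $x_v=o+s-z_v$. Just before the event of $u$
we insert an event with guard $x_v=o+c$ that resets $y$. It occurs at
$s=z_v+c\in[-2H,2H]$, which is later than the preceding event. The event of $u$
can follow if, and only if, $z_u-z_v\ge c$, and then $y=z_u-z_v-c$. If the test
involves $t$, the location entered by the event of $u$ is a checkpoint.

In the model checking game, Player~1 can stop at any checkpoint and take the
outcome $y$, which is non-negative. At an accepting location Player~0 can take
the outcome $\infty$. Otherwise the owner of the location moves in the automaton.
Hence, for $t\ge0$, Player~0 can guarantee the outcome $t$ exactly if she wins
the program with parameter $t$, and the only negative outcome is $-\infty$. The
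claim follows from Theorem~\ref{thm:games}. For solitaire programs, $O=\infty$
everywhere.
\end{proof}

\subsection{Rotors}

For the rest of this section, let $\theta=\sqrt2$ and $\alpha=\theta-1$, so that
$1/\alpha=\theta+1$. All programs are solitaire and have $H=3$.

Miller \cite{Miller} showed that an irrational constant in the guards of a timed
automaton makes reachability undecidable. We also use multiples of an irrational
number as counters. However, we have only rational constants, and only lower
bounds involving $t$. The following device turns these lower bounds into
equalities at the critical value of $t$. It is related to Beatty sequences and to
the Sturmian optimal schedules of Mairesse and Vuillon \cite{MV}.

\begin{definition}
A \emph{rotor} is a pair of registers $(a,b)$, initially $(0,0)$. To \emph{tick}
it, Player~0 chooses $m\in\{0,1\}$ and replaces $(a,b)$ by a pair $(a',b')$ with
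\begin{equation}\label{eq:tick}
a'-a\ \ge\ t-1-m,\qquad\qquad b'-b\ \ge\ m(t+1)-1,
\end{equation}
and with $a'\le1$ and $b'\le0$. The rotor is \emph{exact} if, after $n$ ticks,
$a=\{n\alpha\}$ and $b=-\{n\alpha\}/\alpha$.
\end{definition}

\begin{lemma}\label{lem:rotor}
If $t\le\theta$, then Player~0 can keep a rotor exact forever. If $t\ge\theta$
and a rotor is ticked infinitely often, then $t=\theta$ and the rotor is exact at
all times.
\end{lemma}

\begin{proof}
For the first claim, choose
$m=\lfloor n\alpha\rfloor-\lfloor(n-1)\alpha\rfloor$ in the $n$-th tick. The
exact values satisfy \eqref{eq:tick} with equality for $t=\theta$, and they lie
in the permitted range.

For the second claim, let $m_n$ be the choice in the $n$-th tick and $(a_n,b_n)$
its result. Put
\[
s_n=n\alpha-(m_1+\dots+m_n),\qquad e_n=a_n-s_n,\qquad f_n=b_n+s_n/\alpha .
\]
Then $e_0=f_0=0$, and \eqref{eq:tick} gives $e_n-e_{n-1}\ge t-\theta$ and
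$f_n-f_{n-1}\ge m_n(t-\theta)$. So both sequences are non-decreasing. The tests
$b_n\le0$ and $a_n\le1$ say that
\[
\alpha f_n\ \le\ s_n\ \le\ 1-e_n .
\]
As $\alpha$ is irrational, it follows that $s_n=\{n\alpha\}$. Therefore
$\alpha f_n\le\{j\alpha\}\le1-e_n$ for all $j\ge n$. These fractional parts are
dense in $[0,1]$, so $e_n=f_n=0$. Finally, $e_1\ge t-\theta$ gives $t=\theta$.
\end{proof}

\begin{example}\label{ex:root}
The program that ticks a single rotor forever has $\nu$-value $\sqrt2$.
\end{example}

\subsection{Simulating Counter Machines}

Let $\calM$ be a deterministic machine with two counters, initially $0$. An
instruction of $\calM$ increments a counter, or tests a counter for zero and
decrements it if it is not zero, or halts. Whether $\calM$ runs forever is a
$\Pi^0_1$-complete problem \cite{Minsky}.

The program $\calD$ has seven rotors $Z,C_1,C_2,W_1,\dots,W_4$. We write $a(U)$
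for the first register of a rotor $U$. The \emph{offset} of $U$ is the number of
its ticks so far minus the number of ticks of $Z$. The offset of $C_i$ represents
counter $i$. The program first ticks each $W_j$ once. Then it simulates each
instruction of $\calM$ by the following \emph{round}.
\begin{enumerate}
\item Each $W_j$ is ticked between $0$ and $4$ times, as Player~0 chooses.
\item If the instruction tests counter $i$, Player~0 chooses a branch. For the
zero branch, the program tests $a(C_i)=a(Z)$. For the other branch, she chooses
$W,W'\in\{W_1,\dots,W_4\}$ and $e_1,e_2,e_3\in\{0,1\}$, and the program tests
\begin{equation}\label{eq:nonzero}
a(Z)\le a(W)+e_1\le a(C_i)+e_2\le a(W')+e_3\le a(Z)+1 .
\end{equation}
\item All rotors are ticked twice, except that $C_i$ is ticked three times if
counter $i$ is incremented, and once if it is decremented.
\end{enumerate}
At the halting instruction Player~0 loses. There is no accept instruction. Note
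that in step (2) the offsets of the $W_j$ are at least $1$.

\begin{lemma}\label{lem:sim}
For $t=\theta$, the program $\calD$ has an infinite run if, and only if, $\calM$
does not halt. For $t>\theta$, it has no infinite run.
\end{lemma}

\begin{proof}
In an infinite run every rotor is ticked infinitely often. By
Lemma~\ref{lem:rotor}, if $t\ge\theta$, then $t=\theta$ and all rotors are exact.
So in step (2), $a(U)-a(Z)\equiv j\alpha\pmod1$ for a rotor $U$ with offset $j$.
This difference is an integer only if $j=0$. Hence the zero branch can be taken
only if the offset of $C_i$ is $0$. In \eqref{eq:nonzero}, the first and the last
inequality are strict, because $W$ and $W'$ have non-zero offsets. So
$a(C_i)-a(Z)$ is not an integer, and the offset of $C_i$ is not $0$. The run
therefore follows the computation of $\calM$, which does not halt.

Conversely, suppose that $\calM$ does not halt. Player~0 keeps all rotors exact
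and chooses the correct branches. She can pass all tests for zero, and it remains
to satisfy \eqref{eq:nonzero}. Let $g(n)$ and $h(n)$ be the numbers
$j\in\{1,\dots,n\}$ for which $\{j\alpha\}$ is least and greatest, respectively.
Both functions are non-decreasing. If $W$ and $W'$ have offsets $g(n)$ and
$h(n)$, then \eqref{eq:nonzero} can be satisfied for every counter value $c$ with
$1\le c\le n$, since $\{g(n)\alpha\}\le\{c\alpha\}\le\{h(n)\alpha\}$.

For $s\ge0$, let \emph{epoch} $s$ consist of the rounds $2^s,\dots,2^{s+1}-1$.
In even epochs she uses step (1) only for the pair $(W_1,W_2)$, and in odd epochs
only for $(W_3,W_4)$. During epoch $s$ she raises the offsets of this pair to
$g(2^{s+2})$ and $h(2^{s+2})$. This is possible because $4\cdot2^s$ extra ticks
are available for each rotor. The pair then serves for all tests in epoch $s+1$,
where the counters are smaller than $2^{s+2}$. In epoch $0$ the tested counter is
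zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
If $\calM$ does not halt, the $\nu$-value of $\calD$ is $\theta$, by
Lemma~\ref{lem:sim}. Suppose that $\calM$ halts. The infinite sequences of
configurations of $\calD$ form a compact space. Let $F_n$ be the set of sequences
whose first $n$ steps form a run with parameter $\theta-1/n$. All tests are
non-strict, so the $F_n$ form a decreasing sequence of closed sets. A point in
their intersection would be an infinite run with parameter $\theta$. Hence some
$F_n$ is empty, which means that
\begin{equation}\label{eq:short}
\text{for $t\ge\theta-1/n$, no run of $\calD$ has $n$ steps.}
\end{equation}
In particular, the $\nu$-value is smaller than $\theta$.

For the $\mu$-value we extend $\calD$ by two more registers $(a,b)$, initially
$(1,0)$. At the end of each round they are updated subject to \eqref{eq:tick}
only. After the update, Player~0 may test $a\le0$ and $b\le0$, and accept.

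The quantity $a+\alpha b$ is initially $1$, and is at most $0$ on acceptance. An
update changes it by at least $t-\theta$ if $m=0$, and by at least
$\theta(t-\theta)$ if $m=1$. So acceptance is impossible for $t\ge\theta$, and
for $t<\theta$ it takes at least $1/(\theta(\theta-t))$ rounds. If $\calM$ halts,
then \eqref{eq:short} shows that the $\mu$-value is smaller than $\theta$.

If $\calM$ does not halt, Player~0 can accept for every $t<\theta$. She follows
an infinite run of $\calD$, and after $j$ rounds she sets
\[
a=\{j\alpha\}+\max\big(1-j(\theta-t),\,-1\big),\qquad b=-\{j\alpha\}/\alpha .
\]
These values satisfy \eqref{eq:tick}, and eventually $a\le0$ and $b\le0$. So the
$\mu$-value is $\theta$.

By Lemma~\ref{lem:program}, the first problem is $\Pi^0_1$-hard for both
formulae. It reduces to the second by comparison with a fixed automaton of value
$\sqrt2$. Both problems are in $\Pi^0_1$, because two distinct values are
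separated by a rational number, which can be found by Theorem~\ref{thm:compare}.
\end{proof}

If we add the guard $y\ge t$ to the transitions that enter checkpoints, we obtain
a parametric timed automaton. The proof then gives the following.

\begin{corollary}
Consider timed automata with one real parameter $t\ge0$ that occurs only in
guards $y\ge t$. The set of parameter values for which a given location is
reachable can be $[0,\sqrt2)$, and it is undecidable whether it is this set.
\end{corollary}

\section{Describing Real Numbers in \Qmu}

Theorem~\ref{thm:compare} limits the numbers that can occur as values. We now
show that this is essentially the only limitation. Recall that an irrational
number $\xi$ is not a \emph{Liouville number} if $\|n\xi\|\ge\gamma n^{-\kappa}$
for some $\gamma,\kappa>0$ and all $n\ge1$. Rational numbers are not Liouville
numbers either.

\begin{theorem}\label{thm:reals}
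For a real number $\xi$ that is not a Liouville number, the following are
equivalent.
\begin{enumerate}
\item $\xi$ is the value of a formula of \Qmu\ on an initialised linear hybrid
system.
\item $\xi$ is the value of a formula with at most one fixed-point operator on a
timed automaton.
\item A rational number within $2^{-n}$ of $\xi$ can be computed in time
$2^{O(n)}$.
\end{enumerate}
\end{theorem}

The theorem applies to all real algebraic numbers, by Liouville's inequality, and
to $\pi$, by a theorem of Mahler \cite{Mahler}.

Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:compare}. Assume
(3). Rational numbers are values of predicates, and negation changes the sign. So
we may assume that $\xi$ is positive and irrational. By Lemma~\ref{lem:program},
it suffices to construct a program with $\nu$-value $\xi$.

Put $f=\lfloor\xi\rfloor$ and $\alpha=\{\xi\}$. Choose an integer $\kappa\ge1$ so
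large that
\begin{equation}\label{eq:dioph}
\|n\alpha\|\ge B^{-\kappa}\qquad\text{for all integers $B\ge2$ and $1\le n\le B$.}
\end{equation}
Let $e=2(\kappa+1)(\kappa+2)$, and fix a rational $r<1$ with
$\alpha<r<\alpha+7^{-(\kappa+2)}$.

The program will force Player~0 to make steps of length $\alpha$. It checks these
steps with a counter machine, whose counters are in turn implemented by such
steps. The circularity is harmless, because steps with a small error suffice to
detect half of that error.

\subsection{The Counter Game}

A \emph{counter game} is a counter machine, with increments, decrements and tests
for zero, in which both players can make choices.

\begin{lemma}\label{lem:counter}
There is a counter game that proceeds as follows. Player~1 first chooses an
integer $B\ge2$ by incrementing a counter. The game then stores the pair
$(p,q)=(0,1)$. Repeatedly, Player~1 decides to continue or to stop.
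\begin{itemize}
\item If he continues, Player~0 chooses $m\in\{0,1\}$, and in finitely many steps
$(p,q)$ is replaced by $(p+m,q+1)$. If now $q>B^e$, Player~0 wins.
\item If he stops, a finite game follows, in which Player~0 has a winning
strategy if $p<q\alpha$, and Player~1 has one otherwise.
\end{itemize}
All counters are at most $B$ at all times. Each counter is changed at most $3B$
times between the start, or a test that finds it zero, and the next such test.
\end{lemma}

\begin{proof}
By \eqref{eq:dioph}, an approximation of $\alpha$ to $O(\log q)$ bits decides
whether $p<q\alpha$. By (3), this takes time $q^{O(1)}$. So the question is
decided by an alternating Turing machine with space $O(\log q)$, all of whose
computations halt \cite{CKS}.

The tape of this machine, and the numbers $p$ and $q$, occupy $O(\log B)$ bits.
We cut them into a fixed number of pieces of $\lfloor\log_2B\rfloor$ bits and
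store each piece in a counter. Bits are read and written by halving and doubling,
with the help of spare counters bounded by $B$.

For the last property, we move each counter into a fresh spare counter and back
after every change. Both transfers end with a test that finds a counter zero.
Then every counter is changed at most $2B+1$ times between such tests.
\end{proof}

\subsection{The Program}

The bound $H$ is $f+3$. We describe the parts of the program in turn.

\noindent\textbf{Steps.} A \emph{step} from a register $z$ to a register $z'$
consists of the tests
\[
t-f\ \le\ z'-z\ \le\ r,
\]
after which Player~1 either lets the program continue or \emph{challenges} the
step. The program begins by letting Player~0 guess $z'$ and make a step from $0$
to $z'$. If this step is not challenged, it accepts.

\noindent\textbf{Challenges.} When a step is challenged, $z$ and $z'$ are copied
into registers $x$ and $w$, and the current computation is abandoned. Player~1
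guesses two registers $\delta$ and $\delta'$. Then the counter game of
Lemma~\ref{lem:counter} is started afresh, and its winner wins the play. Whenever
Player~0 chooses $m$ in this game, she must also replace $w$ by a value $w'$ with
\begin{equation}\label{eq:chal}
w'-w\ \ge\ t-f-m,\qquad\qquad w'-x\ \le\ 1 .
\end{equation}

\noindent\textbf{Counters.} Each counter is represented by a register
$z\in[0,1]$, which is set to $0$ at the start of a challenge. We call $z$
\emph{small} if $z\le0$ or $z\le\delta$ or $z\ge\delta'$.
\begin{itemize}
\item To increment the counter, Player~0 guesses $z'$ and makes a step from $z$
to $z'$. She replaces $z$ by $z'$ or $z'-1$, which must lie in $[0,1]$. If $z$ is
now small, she may accept.
\item To decrement it, she guesses $z'$ and makes a step from $z'$ to $z$. She
replaces $z$ by $z'$ or $z'+1$, which must lie in $[0,1]$.
\item At a test for zero, she may take the zero branch if $z$ is small, and then
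$z$ is set to $0$. She may take the other branch if $\delta\le z\le\delta'$.
\end{itemize}
The steps made here can themselves be challenged.

\subsection*{The Strategy of Player 0}

Let $t\le\xi$. Player~0 makes all steps with length exactly $\alpha$, and
represents the counter value $n$ by $\{n\alpha\}$. She accepts as soon as an
increment produces a small register. Until then, no positive value that a counter
has reached in the current challenge has a small representative, whereas $0$ is
small. So she can take the correct branch at every test.

In a challenge she chooses $m$ so that $p=\lfloor q\alpha\rfloor$, and keeps
$w=x+\{q\alpha\}$. This satisfies \eqref{eq:chal}. If Player~1 stops, then
$p<q\alpha$, and she follows her winning strategy in the counter game. If he
challenges another step, she starts again in the same way. She never loses after
finitely many moves, and infinite plays are won by her.

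\subsection*{The Strategy of Player 1}

Let $t>\xi$, and suppose that Player~0 has a winning strategy $\sigma$. Call
$z'-z-\alpha$ the \emph{excess} of a step. Let $\eta$ be the supremum of the
excesses of all steps in all plays consistent with $\sigma$. These steps pass
their tests, so every excess is positive, and
\[
0<t-\xi\le\eta\le r-\alpha<7^{-(\kappa+2)} .
\]
Player~1 steers the play to a step with excess greater than $\eta/2$. He
challenges this step and no later one. He chooses
\[
B=\big\lfloor\eta^{-1/(\kappa+2)}\big\rfloor\ge7,\qquad
\delta=\tfrac12B^{-\kappa},\qquad\delta'=1-\delta .
\]

We first show, by induction along the play, that the counter game is simulated
faithfully. Every increment or decrement causes an error of at most $\eta$, and
the zero branch removes the error. So a counter with value $n\le B$ has a
register $z$ with
\[
\|z-n\alpha\|\ \le\ 3B\eta\ \le\ 3B^{-\kappa-1}\ <\ \delta .
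\]
If $n=0$, then $\|z\|<\delta$, and only the zero branch is possible. If $n\ge1$,
then $\|z\|>\delta$ by \eqref{eq:dioph}, so $z$ is not small. In this case
Player~0 can neither take the zero branch nor accept after an increment.

Next we find a number $q\le B^e$ with $\{q\alpha\}\ge1-\eta/2$. Let
$N=\lceil2/\eta\rceil$. Then $N\le3(B+1)^{\kappa+2}\le B^{2(\kappa+2)}$. By
Dirichlet's theorem and \eqref{eq:dioph}, there is an $n$ with $1\le n\le N$ and
$N^{-\kappa}\le\|n\alpha\|\le\eta/2$. If $\{n\alpha\}=1-\|n\alpha\|$, take $q=n$.
Otherwise take $q=n\lfloor1/\|n\alpha\|\rfloor$. In both cases
$\{q\alpha\}\ge1-\eta/2$ and $q\le N^{\kappa+1}\le B^e$.

Player~1 continues until the counter game stores this $q$, and then stops. The
challenged step was longer than $\alpha+\eta/2$, and $t-f>\alpha$. Hence
\eqref{eq:chal} gives
\[
1\ \ge\ w-x\ >\ q\alpha+\eta/2-p\ \ge\ \lfloor q\alpha\rfloor+1-p .
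\]
(For $q=1$, the first inequality follows from $r<1$.) Thus
$p>\lfloor q\alpha\rfloor$, and so $p>q\alpha$. Player~1 now wins the counter
game in finitely many moves, contrary to the choice of $\sigma$.

The $\nu$-value of the program is therefore $\xi$, which proves
Theorem~\ref{thm:reals}.\qed

\section{Conclusions and Future Work}

We have determined how far model checking for the quantitative $\mu$-calculus on
initialised linear hybrid systems can be carried out exactly. Comparison with
rational numbers is decidable and, like qualitative model checking on these
systems, \textsc{Exptime}-complete. Equality of values is undecidable, and the
values include every real that is computable in time $2^{O(n)}$ and is not a
Liouville number. The contrast comes from the behaviour of the model checking
game near a threshold. Near a rational threshold, all that matters is whether a
player has enough room, and a finite game captures this. At an irrational
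threshold, the same inequalities can force exact rotations, and these can
simulate counters.

Several questions remain. Theorem~\ref{thm:reals} does not say which Liouville
numbers are values, and its proof uses both players, so the values of $\psi_\mu$
alone have yet to be described. By Theorem~\ref{thm:compare}, one can search for
a rational number equal to a given value, but we do not know whether rationality
of the value is decidable. Finally, following \cite{FK}, we have considered the
calculus without the discount factors of \cite{FGK}. The negative results apply
to the richer calculus as well. Whether comparison with rational numbers remains
decidable for it on hybrid systems is open.

\end{document}
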